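\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Sset}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Room for the Truth]{Room for the Truth: The Capacity Cost of Strategy-Proofness in Matching under General Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under multidimensional resource constraints, the known mechanisms that
guarantee each student her best fair assignment are manipulable. We show that
a vanishing fraction of extra capacity removes this conflict. Fix the numbers
of schools and resources. With $n$ students and capacities of at most $Q$, a
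deterministic strategy-proof mechanism leaves no student worse off than under
any fair matching or Knapsack Deferred Acceptance, at every preference
profile, while exceeding no capacity by more than $O(\sqrt{Q\log n}+\log n)$.
An overrun of order $\sqrt Q$ is necessary, even with lotteries. With an
overrun of $O((n\log n)^{2/3})$, the mechanism can also be made non-wasteful.
Lotteries remove the dependence on the number of schools from the fair
guarantee, and a version of that guarantee holds under arbitrary general upper
bounds. Exact fairness cannot be added, even with an overrun proportional to
capacity.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} general upper bounds, strategy-proofness, near-feasibility, cutoffs, refugee resettlement.\\
\noindent\textbf{JEL Classification:} C78, D47, D82.

\section{Introduction}

A resettlement locality has filled its places for adults and its places for
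children. A parent and child apply, and they outrank a single adult and an
unaccompanied minor. One application thus produces two rejections. The
rejected applicants displace others, and the chain can come back to cost the
family both this locality and its second choice. The family would have done
better to skip its first choice. A locality able to stretch its capacity a
little could have absorbed this family, but any stretched capacity has a last
place too. It is not obvious that extra room helps at all.

The cost of stopping such manipulations has appeared to be large.
\citet[hereafter DKT]{DKT} propose Knapsack Deferred Acceptance (KDA), which
is manipulable, and a strategy-proof variant, TKDA. In the three-resource
calibration of \citet{EY}, KDA places 80 percent of families and TKDA places
45 percent. Ehlers and Yenmez improve on KDA with a greedy cumulative offer
mechanism. It weakly Pareto dominates KDA and every fair matching, and it
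reduces waste. However, it is robustly strategy-proof at every priority only
under matroid constraints, which resource constraints typically are not. They
caution that the TKDA comparison does not measure the unavoidable cost of
strategy-proofness.

This paper determines that cost, measured in capacity. We ask that every
student do at least as well as in the benchmark at the stated capacities, and
that truthful reporting be exactly dominant. We then ask by how much
capacities must be exceeded. We call this amount the \emph{overrun}, and
measure it in units of the largest family's requirement.

The answer is the square root of capacity, up to a logarithmic factor. For
arbitrary resource constraints and priorities, a deterministic strategy-proof
mechanism weakly Pareto dominates KDA and every fair matching with an overrun
of that order (Theorem~\ref{thm:det}). In the worst case, no mechanism,
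deterministic or random, achieves a smaller order (Theorem~\ref{thm:lower}).
The guarantee holds for every student at every profile. No distribution of
preferences is assumed.

Waste can be eliminated as well. With an overrun that is still a vanishing
fraction of the market, a deterministic mechanism is strategy-proof,
non-wasteful, and weakly Pareto dominates KDA and every fair matching
(Theorem~\ref{thm:nw}). The greedy mechanism has these three properties under
matroid constraints. They are therefore available under all resource
constraints once capacities are slightly flexible.

The deterministic bounds grow with the number of schools. Lotteries remove
that dependence for the fair benchmark (Theorem~\ref{thm:lottery}) and extend
the analysis to all downward-closed constraints (Theorem~\ref{thm:general}).
What extra room cannot buy is fairness of the outcome itself
(Proposition~\ref{prop:fair}).

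The constructions start from an ascending cutoff process in which each cutoff
level tolerates an independent, exponentially distributed overload. One more
student is then unlikely to change the final cutoffs, however long a rejection
chain she might start. Each student can thus be offered a menu computed
without her report, at little cost in capacity.

Section~\ref{sec:model} sets up the model and the cutoff process.
Sections~\ref{sec:det} and~\ref{sec:random} treat deterministic and random
mechanisms, and Section~\ref{sec:limits} gives the impossibility results. All
proofs are in Appendix~\ref{app}.

\subsection{Relation to the literature}

\citet{KK} show that a student-optimal fair matching exists under general
upper bounds and characterize fair matchings by cutoffs. Our process is a
randomized version of their cutoff adjustment. Their impossibility results,
and those of \citet{EY}, hold constraints exactly fixed and do not quantify
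how much slack would restore incentives.

Near-feasibility has mainly been used to restore stability \citep{NV}. With a
single budget, \citet{KI} obtain stability with an additive overrun, but their
strategy-proof mechanism for general instances exceeds budgets by a
multiplicative factor. Large-market work obtains approximate incentives
\citep{AB}, or exact incentives from random mechanisms that approximate an
infinite-market outcome \citep{Has}. \citet{KMRW} use noisy cutoffs to obtain
approximate truthfulness at every profile under ordinary capacities.
\citet{SY} use menus that ignore a student's own report, train them with a
neural network under soft capacities, and evaluate them by simulation. To our
knowledge, no earlier mechanism combines exact strategy-proofness, a sublinear
overrun, and dominance of the fair benchmark at every profile under general
resource constraints.

Several tools are borrowed. Noisy threshold tests that charge a person only
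for the tests she affects come from differential privacy \citep{KMS,CL}, as
does the use of exponential noise in such tests \citep{Dur}.
Lemma~\ref{lem:lll} adapts the derandomization of digital-goods auctions by
the local lemma in \citet{BNW}, which builds on \citet{Agg}.
Lemma~\ref{lem:round} is the rounding argument of \citet{BF}, used for
assignment lotteries as in \citet{NPV}. Scaling all of a student's
probabilities by a common factor, as in Theorem~\ref{thm:general}, is familiar
from \citet{LS}.

\section{Model and Randomized Cutoffs}\label{sec:model}

\subsection{Primitives and matchings}

There is a set $\I$ of $n\ge2$ students and a set $\Sset$ of $m$ schools. Each
school has a strict priority order on $\I$. Student $i$ reports a list $R_i$
of acceptable schools in order of preference, and $\succeq_i$ denotes her weak
preference. Given a profile $R$, let $R_{-i}$ be the profile in which $i$'s
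list is replaced by the empty list. Throughout, $H=1+\ln n$.

School $s$ has a nonempty, downward-closed collection $\cA_s$ of feasible sets
of students, called a \emph{general upper bound}. An \emph{assignment} is a
map $\mu:\I\to\Sset\cup\{\varnothing\}$. It is a \emph{matching} if the set
$\mu(s)$ of students assigned to $s$ lies in $\cA_s$ for every $s$. It is
\emph{individually rational} if students are assigned only to listed schools.
Student $i$ has \emph{justified envy} if she prefers to $\mu(i)$ a school that
has admitted someone she outranks there. An assignment is \emph{fair} if it is
individually rational and nobody has justified envy. An assignment $\mu$
\emph{weakly Pareto dominates} $\mu^0$ if $\mu(i)\succeq_i\mu^0(i)$ for all $i$.

Under \emph{resource constraints} there is a set $\cD$ of $d$ resources.
Student $i$ requires $r_i\in[0,1]^{\cD}$ and \emph{uses} the resources in
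$T_i=\{h:r_i^h>0\}$. Write $r^h(I)=\sum_{i\in I}r_i^h$. A set $I$ is feasible
at $s$ if $r^h(I)\le q_s^h$ for all $h$. Let $Q=\max_{s,h}q_s^h$. The
\emph{load} of $\mu$ at $(s,h)$ is $r^h(\mu(s))$, and $\mu$ has \emph{overrun
at most $\sigma$} if every load is at most $q_s^h+\sigma$. It is
\emph{non-wasteful} if, whenever $s\succ_i\mu(i)$, some $h\in T_i$ has
$r^h(\mu(s))+r_i^h>q_s^h$.

Following DKT, an individually rational matching $\mu^0$ is
\emph{interference-free} if, for all $s$, all $i\in\mu^0(s)$, and all
$h\in T_i$,
\[
  r_i^h+r^h\bigl(\{j: j\text{ outranks }i\text{ at }s
  \text{ and }s\succeq_j\mu^0(j)\}\bigr)\le q_s^h.
\]
Every fair matching is interference-free, because the students in braces are
then all assigned to $s$. The outcomes of KDA and TKDA are interference-free
\citep[Theorems~5 and~6]{DKT}.

Constraints and priorities are fixed and known. A \emph{mechanism} maps
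profiles to assignments, and a \emph{random mechanism} maps them to lotteries
over assignments. A mechanism is \emph{strategy-proof} if no student ever
gains by misreporting. For random mechanisms we require that her lottery under
the truth first-order stochastically dominate her lottery under any other
report.

A \emph{menu} is a set of schools. A student's \emph{choice} from a menu is
her best listed school in it, or $\varnothing$ if there is none. If each
student receives her choice from a menu whose distribution does not depend on
her report, the mechanism is strategy-proof and individually rational.

\subsection{Randomized cutoffs}

A \emph{gate} $g$ belongs to a school $s(g)$, applies to a set of students,
and has an \emph{excess function} $E_g:2^{\I}\to\mathbb R_+$. This function is
zero on $\emptyset$, is monotone, and rises by at most one when a student is
added. We use two systems of gates. Each has its own \emph{reference
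matchings} and its own constant $\kappa$.

\begin{itemize}[leftmargin=2em]
\item \emph{School gates.} Each school $s$ has one gate, which applies to
everyone, and $E_s$ vanishes on $\cA_s$. Under resource constraints we take
$E_s(I)=\max_h(r^h(I)-q_s^h)_+$ unless stated otherwise. The reference
matchings are the fair matchings, and $\kappa=1$.
\item \emph{Resource gates.} There is one gate for each pair $(s,h)$. It
applies to the students who use $h$, and $E_{(s,h)}(I)=(r^h(I)-q_s^h)_+$. The
reference matchings are the interference-free matchings, and $\kappa=md$.
\end{itemize}

A \emph{cutoff vector} $p$ assigns $p_g\in\{0,\dots,n\}$ to each gate. Student
$i$ \emph{clears} $g$ unless $g$ applies to her and she is among the $p_g$
lowest-priority students at $s(g)$. Her menu $M_i(p)$ consists of the schools
all of whose gates she clears. The \emph{demand set} $D_g(p;R)$ consists of
the students $i$ such that $g$ applies to $i$, she clears $g$, she lists
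$s(g)$, and no school she prefers to $s(g)$ is in $M_i(p)$.

Two facts follow from these definitions. A student who chooses $s$ belongs to
the demand set of every gate at $s$ that applies to her. And a student belongs
to at most $\kappa$ demand sets, since with school gates $D_s(p;R)$ is exactly
the set of students who choose $s$.

Fix $\lambda>0$. Draw independent \emph{tolerances} $\theta_{g,x}$, for every
gate $g$ and every $0\le x<n$, from the exponential distribution with rate
$\lambda$. Set $\theta_{g,n}=0$. A \emph{raise} of $p_g$ by one is
\emph{permitted} at $p$ if
\[
  E_g(D_g(p;R))>\theta_{g,p_g}.
\]
A vector at which no raise is permitted is \emph{admissible}. Start at $p=0$
and make permitted raises until none remains. The process ends, because
$D_g(p;R)$ is empty when $p_g=n$.

\begin{lemma}\label{lem:cutoff}
Fix either gate system, a profile $R$, and a student $i$.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
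\item For all tolerances, the process ends at the least admissible vector
$P(R)$, whatever the order of raises. Moreover, $P(R_{-i})\le P(R)$.
\item For all tolerances and every reference matching $\mu^0$ at $R$ that
assigns $i$ to a school, $\mu^0(i)\in M_i(P(R))\subseteq M_i(P(R_{-i}))$.
\item Let $\Delta_i(p)=\sum_g[E_g(D_g(p;R))-E_g(D_g(p;R_{-i}))]$. For every
$p$, we have $0\le\Delta_i(p)\le\kappa$ and
\[
  \Pr[P(R)=P(R_{-i})=p]=e^{-\lambda\Delta_i(p)}\Pr[P(R_{-i})=p].
\]
\end{enumerate}
\end{lemma}

Part (iii) is the key property. The process may run through $nm$ or more
raises, yet a student matters only through the tolerances at the level where
it stops. We call $M_i(P(R_{-i}))$ student $i$'s \emph{leave-one-out menu}.

\begin{lemma}\label{lem:load}
Consider resource constraints and either gate system. If every student chooses
from $M_i(P(R))$, the expected load at $(s,h)$ is at most $q_s^h+H/\lambda$.
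Now let $Q'=\max\{Q,\kappa H\}$ and $\lambda=\sqrt{H/(\kappa Q')}$. If every
student chooses from her leave-one-out menu, the expected load is at most
$q_s^h+5\sqrt{\kappa HQ'}$.
\end{lemma}

\section{Deterministic Mechanisms}\label{sec:det}

In this section constraints are resource constraints, priorities are
arbitrary, and $C$ denotes an absolute constant.

\subsection{Dominating the benchmarks}

\begin{theorem}\label{thm:det}
Let $\Lambda=md\ln(mn)$. There is a deterministic, strategy-proof mechanism
whose outcome at every profile is individually rational, weakly Pareto
dominates every interference-free matching, and has overrun at most
$C(\sqrt{Q\Lambda}+\Lambda)$.
\end{theorem}

In particular, no student is worse off than under KDA, TKDA, or the
student-optimal fair matching. If capacities are hard limits, the designer can
first lower each of them by the stated bound, provided they are at least that
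large. The outcome is then feasible and weakly Pareto dominates the benchmarks
at the lowered capacities.

To remove the randomness, we fix one draw of student $i$'s leave-one-out menu
for each possible profile of the other students. The reports of others then
play the role of her lottery ticket. The following lemma shows that some set
of draws works at all profiles at once.

\begin{lemma}\label{lem:lll}
Suppose that a lottery over menus is given for each pair $(i,R_{-i})$. Let
$\nu_s^h(R)$ be the expected load at $(s,h)$ when students choose from these
menus at $R$, and let $L=\ln(15\,nmd\,m!)$. One can select a menu from the
support of each lottery so that, for all $R$, $s$, and $h$, the resulting load
differs from $\nu_s^h(R)$ by at most $\sqrt{2\nu_s^h(R)L}+2L/3$.
\end{lemma}

This step proves existence and does not give an efficient algorithm. Simply
drawing the menus, with fresh tolerances for each student, takes polynomial
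time. That mechanism is strategy-proof and has the welfare guarantee for every
draw. By Bernstein's inequality and a union bound over the pairs $(s,h)$, at
any given profile it meets the overrun bound, with $\Lambda+\ln(1/\delta)$ in
place of $\Lambda$, with probability at least $1-\delta$.

\subsection{Eliminating waste}

The mechanism of Theorem~\ref{thm:det} can be wasteful for two reasons. As
under KDA, students whom a school cannot take may block others who would fit.
In addition, different students face different draws of the cutoffs, so a
school that is full under one draw may be far from full in the outcome. Both
sources of waste can be removed.

\begin{theorem}\label{thm:nw}
There is a deterministic, strategy-proof mechanism whose outcome at every
profile is individually rational, is non-wasteful, weakly Pareto dominates
every interference-free matching, and has overrun at most
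$C\,2^d\,m\,(n\ln(mn))^{2/3}$.
\end{theorem}

If $m$ and $d$ are fixed and capacities grow in proportion to $n$, the overrun
is a vanishing fraction of every capacity. The proof enlarges the
leave-one-out menus by opening schools to classes of students. A strictly
convex program chooses the openings. Its shadow prices ensure that a school
stays closed to a student only if a resource she uses is full there. Strict
convexity ensures that one report barely moves the solution.

\section{Random Mechanisms}\label{sec:random}

With lotteries, the overrun needed to dominate the fair benchmark does not
depend on the number of schools.

\begin{theorem}\label{thm:lottery}
Under resource constraints, there is a strategy-proof random mechanism all of
whose realizations are individually rational, weakly Pareto dominate every
fair matching, and have overrun at most $5\sqrt{QH}+5H+2d$.
\end{theorem}

The preceding results average over different cutoff vectors, which requires
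linear constraints. Under general upper bounds, a mixture of feasible sets can
be far from feasible. We then use common cutoffs and accept a small chance
that a student is left out.

\begin{theorem}\label{thm:general}
Fix arbitrary general upper bounds and $\delta\in(0,1)$, and let
$k=1+\lceil(2/\delta)\ln(2mn/\delta)\rceil$. There is a strategy-proof,
individually rational random mechanism with the following properties at every
profile.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item In every realization, each school's assigned set can be made feasible by
removing at most $k$ students.
\item Each student, with probability at least $1-\delta$, has no justified
envy and is at least as well off as in every fair matching.
\end{enumerate}
\end{theorem}

The number $k$ does not depend on the form of the constraints or on the size
of the feasible sets.

\section{The Limits of Extra Capacity}\label{sec:limits}

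\subsection{A square-root lower bound}

\begin{theorem}\label{thm:lower}
For every even $D\ge2$, there is a market with four schools, seven resources,
largest capacity $Q=8000D^2$, and $n\le Q$ students in which the following
holds. Suppose that a strategy-proof random mechanism has overrun at most
$\sigma$. Suppose also that, at every profile and for every fair matching,
each student does at least as well as in that matching with probability at
least $1-\delta$. Then
\[
  \sigma+\delta Q>D/100>\sqrt Q/9000 .
\]
\end{theorem}

Taking $\delta=0$ shows that Theorems~\ref{thm:det} and~\ref{thm:lottery} are
optimal up to a factor of order $\sqrt{\ln Q}$ in these markets. Taking
$\sigma=k$ and $D=200k$ shows that any guarantee of the form in
Theorem~\ref{thm:general} requires $k\delta$ to be bounded away from zero.
That theorem is therefore optimal up to its logarithm.

The proof moves along a path of profiles, changing one list at a time.
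Strategy-proofness carries the assignment probabilities of a large group of
students along the path, losing only $O(\sigma/Q)$ per step. After $O(\sigma)$
steps, the fair benchmark requires those probabilities to have collapsed.
Hence $\sigma^2/Q$ cannot be small.

\subsection{Exact fairness}

In Theorem~\ref{thm:general}, a student has justified envy with probability at
most $\delta$. This probability cannot be reduced to zero.

\begin{proposition}\label{prop:fair}
For every integer $N\ge1$, there is a market with two schools, two resources,
requirements in $\{0,1\}^2$, and capacities in $\{N,4N\}$, together with a
profile at which it is feasible to give all students their first choices, such
that the following holds. Every strategy-proof random mechanism whose
realizations are always fair and have overrun less than $N$ gives no student
her first choice at that profile.
\end{proposition}

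\citet[Theorem~6]{KK} show that fairness, strategy-proofness, and unanimity
are incompatible beyond capacity constraints. Proposition~\ref{prop:fair}
shows that, in these markets, neither lotteries nor an overrun proportional to
capacity softens the conflict.

\section{Conclusion}

Under resource constraints, it is cheap to guarantee students the welfare of
the fair benchmark while keeping truthful reporting dominant. The worst-case
cost is the square root of capacity, up to a logarithm, and a larger but still
sublinear overrun also eliminates waste. Insisting that the outcome itself be
fair can instead cost every student her first choice.

The bounds are asymptotic, and they are not informative at the size of the
calibration in \citet{EY}. The mechanisms dominate the benchmarks that the
greedy mechanism dominates, but they need not dominate greedy itself. We leave
open whether the deterministic mechanisms can be computed efficiently, whether
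their dependence on the number of schools is necessary, whether the exponent
$2/3$ in Theorem~\ref{thm:nw} can be lowered to $1/2$, and whether the lower
bound holds with a single resource.

\appendix

\section{Proofs and Supporting Results}\label{app}

\subsection{Randomized cutoffs}

\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
\emph{(i).} Menus shrink as cutoffs rise. Hence, if $p\le p'$ and $p_g=p'_g$,
then $D_g(p;R)\subseteq D_g(p';R)$. If $p'$ is also admissible, no raise of
$p_g$ is permitted at $p$. By induction, every vector reached by permitted
raises lies below every admissible vector. The terminal vector is admissible,
so it is the least one. Since $D_g(p;R_{-i})=D_g(p;R)\setminus\{i\}$, the
vector $P(R)$ is admissible at $R_{-i}$. This gives $P(R_{-i})\le P(R)$.

\emph{(ii).} For each gate $g$, let $f_g$ be the lowest-priority member of
$\mu^0(s(g))$ to whom $g$ applies. Let $p^0_g$ be the number of students
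ranked below $f_g$ at $s(g)$, or $n$ if there is no such member. Every student
assigned by $\mu^0$ has her school in her menu at $p^0$.

If $p_g^0=n$, then $D_g(p^0;R)$ is empty. Otherwise, each $j\in D_g(p^0;R)$
equals or outranks $f_g$. She also satisfies $s(g)\succeq_j\mu^0(j)$, because
she lists $s(g)$ and her menu contains no school she prefers. With school
gates, fairness gives $D_g(p^0;R)\subseteq\mu^0(s(g))$. With resource gates
and $g=(s,h)$, interference-freeness for $f_g$ gives
$r^h(D_g(p^0;R))\le q_s^h$. In all cases the excess is zero. So $p^0$ is
admissible for all tolerances, and $P(R_{-i})\le P(R)\le p^0$.

\emph{(iii).} Adding $i$ changes at most $\kappa$ demand sets and raises each
excess by at most one, so $0\le\Delta_i(p)\le\kappa$. Let $\mathcal R$ be the
event that some sequence of raises permitted at $R_{-i}$ leads from $0$ to
$p$. This event depends only on the tolerances $\theta_{g,x}$ with $x<p_g$. By
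(i), $P(R_{-i})=p$ if and only if $\mathcal R$ occurs and $p$ is admissible at
$R_{-i}$.

A raise permitted at $R_{-i}$ is permitted at $R$, and a vector admissible at
$R$ is admissible at $R_{-i}$. Thus $P(R)=P(R_{-i})=p$ if and only if
$\mathcal R$ occurs and $p$ is admissible at $R$. Admissibility of $p$ at a
profile $R'$ depends only on the tolerances $\theta_{g,p_g}$. It is therefore
independent of $\mathcal R$, and it has probability
$\exp(-\lambda\sum_gE_g(D_g(p;R')))$. Comparing $R'=R$ with $R'=R_{-i}$ gives
the identity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:load}]
Let $g$ be the gate $s$ or $(s,h)$, according to the system. The students who
choose $s$ at $P(R)$ and use $h$ lie in $D_g(P(R);R)$. By admissibility, their
load is at most $q_s^h+\max_x\theta_{g,x}$. The maximum of $n$ independent
exponential variables with rate $\lambda$ has mean
$\lambda^{-1}\sum_{j=1}^n1/j\le H/\lambda$. This proves the first claim.

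By Lemma~\ref{lem:cutoff}(iii),
$\Pr[P(R_{-i})=p]\le e^{\lambda\kappa}\Pr[P(R)=p]$ for all $i$ and $p$. The
expected load from leave-one-out menus is thus at most
$e^{\lambda\kappa}(q_s^h+H/\lambda)$. The stated $\lambda$ has
$\lambda\kappa\le1$, so $e^{\lambda\kappa}\le1+2\lambda\kappa\le3$. The
expected load is therefore at most
\[
  q_s^h+2\lambda\kappa Q'+3H/\lambda=q_s^h+5\sqrt{\kappa HQ'}.\qedhere
\]
\end{proof}

\subsection{Deterministic mechanisms}

We use two standard results. \emph{Bernstein's inequality} \citep{BLM} implies
that a sum of independent $[0,1]$-valued variables with mean $\nu$ differs
from $\nu$ by more than $\sqrt{2\nu L}+2L/3$ with probability at most
$2e^{-L}$. The \emph{Lov\'asz local lemma} \citep{AS} concerns finitely many
events, each of probability at most $\alpha$ and each mutually independent of
all but at most $b$ of the others. If $e\alpha(b+1)\le1$, then with positive
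probability none of them occurs.

\begin{proof}[Proof of Lemma~\ref{lem:lll}]
Draw a menu independently for every pair $(i,R_{-i})$. For each $(R,s,h)$,
call it a bad event if the load at $(s,h)$ under $R$ violates the stated
bound. This load is a sum of $n$ independent $[0,1]$-valued variables, one for
each pair $(i,R_{-i})$. So each bad event has probability at most $2e^{-L}$.

Two bad events depend on a common draw only if their profiles differ in at
most one list. A student has at most $e\,m!$ possible lists. Each bad event
therefore shares a draw with at most $e\,nmd\,m!$ bad events, itself included.
Since $2e^2<15$, the local lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Use resource gates with $\lambda$ as in Lemma~\ref{lem:load}, and apply
Lemma~\ref{lem:lll} to the leave-one-out menus. Assign each student her choice
from the selected menu. That menu does not depend on her report, so the
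mechanism is strategy-proof and individually rational. The menu equals
$M_i(P(R_{-i}))$ for some tolerances. Lemma~\ref{lem:cutoff}(ii) therefore
gives the dominance claim, whatever list she reports.

Expected loads are at most $q_s^h+5\sqrt{\kappa HQ'}\le6Q'$. The overrun is
thus at most $5\sqrt{\kappa HQ'}+\sqrt{12Q'L}+L$. Both $\kappa H$ and $L$ are
$O(\Lambda)$, and $Q'\le Q+\kappa H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nw}]
Use resource gates, so that $\kappa=md$ is the number of gates, and write
$q_g=q_s^h$ for $g=(s,h)$. Put
\[
  \beta=\ln(mn),\qquad \Gamma=m2^d(\beta+1),\qquad
  Z=2\Gamma\kappa^{3/2}H,\qquad \eps=(Z/n)^{1/3}.
\]
We obtain an overrun of at most $14\eps n=14Z^{1/3}n^{2/3}$, which implies the
stated bound. If $\eps>1$, give every student her first choice. Assume from
now on that $\eps\le1$. Set $\lambda=H/(\eps n)$ and $\eta=\lambda\kappa+1/n$.
Then
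\begin{equation}\label{eq:eta}
  \eta\le\frac{2\kappa H}{\eps n}=\frac{\eps^2}{\Gamma\sqrt\kappa}\le\eps .
\end{equation}
Let $\pi_R$ be the distribution of $P(R)$. By Lemma~\ref{lem:cutoff}(iii), the
total variation distance between $\pi_R$ and $\pi_{R_{-i}}$ is at most
$1-e^{-\lambda\kappa}\le\lambda\kappa$.

\emph{Step 1: openings.} An \emph{opening} is a set $O$ of pairs $(s,T)$ with
$s\in\Sset$ and $T\subseteq\cD$. Let $\mathrm{cl}(O)=m2^d-|O|$ be the number
of pairs it leaves closed. Define
\[
  M_i(p,O)=M_i(p)\cup\{s:(s,T_i)\in O\}.
\]
Let $A^R(O)\in[0,1]^\kappa$ be $1/n$ times the vector of expected loads when
$p\sim\pi_R$ and each student chooses from $M_i(p,O)$ according to $R$. For a
vector $z$ indexed by openings, write $A^Rz=\sum_Oz(O)A^R(O)$. Removing one
student changes a normalized load by at most $1/n$ at each $p$, so
\begin{equation}\label{eq:A}
  \|A^R(O)-A^{R_{-i}}(O)\|_\infty\le\eta\qquad\text{for all }O.
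\end{equation}
Let $b_g=q_g/n+8\eps$. Lemma~\ref{lem:load} gives $A^R(\emptyset)\le b$.

\emph{Step 2: a convex program.} Let $z^R$ be the unique minimizer, over
probability distributions $z$ on openings, of
\[
  \sum_Oz(O)\bigl[\ln z(O)+\beta\,\mathrm{cl}(O)\bigr]
  +\frac{\Gamma}{\eps^2}\bigl\|(A^Rz-b)_+\bigr\|_2^2 .
\]
Define prices $y^R=(2\Gamma/\eps^2)(A^Rz^R-b)_+$. The point mass on
$\emptyset$ has value $\beta m2^d$, and the first sum is always at least
$-m2^d\ln2$. So the last term is at most $\Gamma$ at the optimum, and
\begin{equation}\label{eq:bounds}
  \|(A^Rz^R-b)_+\|_2\le\eps,\qquad \|y^R\|_2\le2\Gamma/\eps .
\end{equation}
The function $t\ln t$ has slope $-\infty$ at zero, so the minimizer is
interior. The first-order conditions give
\begin{equation}\label{eq:gibbs}
  z^R(O)\ \propto\ \exp\bigl(-\beta\,\mathrm{cl}(O)-\langle y^R,A^R(O)\rangle\bigr).
\end{equation}

Call $(s,T)$ \emph{free} at $R$ if $y^R_{(s,h)}=0$ for all $h\in T$. Adding a
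free pair $(s,T)$ to an opening $O$ that lacks it moves students only to $s$,
and moves only students with $T_i=T$. Loads therefore rise only where prices
are zero. By \eqref{eq:gibbs},
$z^R(O)\le e^{-\beta}z^R(O\cup\{(s,T)\})$. Summing over such $O$,
\begin{equation}\label{eq:free}
  \Pr_{O\sim z^R}[(s,T)\notin O]\le\frac1{mn}
  \qquad\text{if $(s,T)$ is free at $R$}.
\end{equation}

\emph{Step 3: stability.} Fix $R$ and $i$. Write $A,z,y$ for the objects at
$R$, and $A',z',y'$ for those at $R_{-i}$. Pinsker's inequality, applied in
both directions, gives $\|z-z'\|_1^2\le\langle\ln z-\ln z',z-z'\rangle$. By
\eqref{eq:gibbs}, the right side equals
\begin{align*}
  &-\langle y,A(z-z')\rangle+\langle y',A'(z-z')\rangle\\
  &\qquad=-\langle y-y',Az-A'z'\rangle+\langle y-y',(A-A')z'\rangle
   +\langle y',(A'-A)(z-z')\rangle .
\end{align*}
The map $t\mapsto t_+$ is nondecreasing and $1$-Lipschitz. So the first term
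is at most $-(\eps^2/2\Gamma)\|y-y'\|_2^2$. By \eqref{eq:A}, the second is at
most $\eta\sqrt\kappa\,\|y-y'\|_2$. Maximizing over $\|y-y'\|_2$ and using
\eqref{eq:eta}, their sum is at most
$\Gamma\kappa\eta^2/(2\eps^2)\le\eps^2/2$. By
\eqref{eq:eta}--\eqref{eq:bounds}, the third term is at most
$(2\Gamma/\eps)\eta\sqrt\kappa\,\|z-z'\|_1\le2\eps\|z-z'\|_1$. Hence
$\|z-z'\|_1^2\le\eps^2/2+2\eps\|z-z'\|_1$, which gives $\|z-z'\|_1\le3\eps$.
The total variation distance between $z$ and $z'$ is thus at most $1.5\eps$,
and
\begin{equation}\label{eq:close}
  \|Az-A'z'\|_\infty\le\eta+1.5\eps\le2.5\eps .
\end{equation}

\emph{Step 4: the mechanism.} For the pair $(i,R_{-i})$, draw
$p\sim\pi_{R_{-i}}$ and $O\sim z^{R_{-i}}$ independently, and form the menu
\[
  M_i(p,O)\cup\{s:(s,T_i)\text{ is free at }R_{-i}\}.
\]
Apply Lemma~\ref{lem:lll} to these lotteries, and assign each student her
choice from the selected menu. This menu is independent of her report and
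contains a leave-one-out menu. Strategy-proofness, individual rationality, and
dominance follow as in Theorem~\ref{thm:det}.

By \eqref{eq:free}, the second set in the union adds a school with probability
at most $1/n$. The distribution of $i$'s random menu is therefore within total
variation distance $1/n+\lambda\kappa+1.5\eps\le2.5\eps$ of the distribution
of $M_i(p,O)$ under $\pi_R\times z^R$. So the expected load at $g$ is within
$2.5\eps n$ of $n(A^Rz^R)_g$.

Next, $L\le4md(1+\ln(mn))\le Z=\eps^3n$, and expected loads are at most $n$.
The error in Lemma~\ref{lem:lll} is thus at most
$\sqrt{2nZ}+2Z/3\le2.5\eps n$. The realized load $\ell_g$ satisfies
\begin{equation}\label{eq:realized}
  |\ell_g-n(A^Rz^R)_g|\le5\eps n .
\end{equation}
With \eqref{eq:bounds}, this gives $\ell_g\le nb_g+6\eps n=q_g+14\eps n$.

Finally, suppose that $i$ prefers $s$ to her assignment. Then $s$ is not in
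her menu, so $(s,T_i)$ is not free at $R_{-i}$. Some $g=(s,h)$ with $h\in T_i$
therefore has $(A^{R_{-i}}z^{R_{-i}})_g>b_g$. By \eqref{eq:close} and
\eqref{eq:realized}, $\ell_g>nb_g-7.5\eps n>q_g$. The outcome is
non-wasteful.
\end{proof}

\subsection{Random mechanisms}

\begin{lemma}\label{lem:round}
Suppose that each student has a probability distribution over
$\Sset\cup\{\varnothing\}$. There is a lottery over assignments with these
marginals in which every load always exceeds its expectation by at most $2d$.
\end{lemma}

\begin{proof}
Start from the matrix $x$ of marginals, and suppose that it has $F>0$ entries
strictly between zero and one. Call $(s,h)$ \emph{heavy} if the sum of $r_i^h$
over the students with fractional $x_{is}$ exceeds $2d$. These sums add up to
at most $dF$, so fewer than $F/2$ pairs are heavy. At most $F/2$ students have
a fractional entry. Hence some nonzero direction, supported on the fractional
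entries, preserves every student's total probability and every heavy load.

Move along this direction or its opposite until a further entry reaches zero
or one. Choose between the two moves at random so that the expected change is
zero. Repeating this step yields an assignment with the required marginals. A
load is unchanged while its pair is heavy, and it changes by at most $2d$ in
total afterward.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lottery}]
Use school gates with $\lambda$ as in Lemma~\ref{lem:load}. Apply
Lemma~\ref{lem:round} to the distributions of the students' choices from their
leave-one-out menus. The marginals are preserved, so the mechanism is
strategy-proof and individually rational. By Lemma~\ref{lem:cutoff}(ii), every
outcome that a student receives with positive probability is at least as good
as her assignment in any fair matching. The overrun is at most
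$5\sqrt{H\max\{Q,H\}}+2d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Use school gates with $\lambda=\delta/2$, and let $E_s(I)$ be the least number
of students whose removal from $I$ leaves a set in $\cA_s$. Downward closure
makes $E_s$ monotone, and adding a student raises it by at most one. Draw one
set of tolerances for the whole market.

Call $p$ \emph{safe for $i$} if $E_s(D_s(p;R_{-i}))\le k-1$ for all $s$. This
property does not depend on $R_i$. Student $i$ is \emph{retained} if three
conditions hold: $P(R_{-i})=P(R)$; this vector $p$ is safe for $i$; and an
independent coin with success probability $e^{-\lambda(1-\Delta_i(p))}$
succeeds. Retained students receive their choices from $M_i(P(R))$. The others
are unmatched.

By Lemma~\ref{lem:cutoff}(iii), for every $p$ that is safe for $i$,
\[
  \Pr[i\text{ is retained and }P(R_{-i})=p]=e^{-\lambda}\Pr[P(R_{-i})=p].
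\]
The right side does not depend on $R_i$. Student $i$ thus receives her choice
from a random menu, possibly empty, whose distribution she cannot affect. The
mechanism is strategy-proof and individually rational.

If some student is retained, safety for her gives $E_s(D_s(P(R);R))\le k$ for
all $s$. The set assigned to $s$ is contained in this demand set. If nobody is
retained, all assigned sets are empty. This proves (i).

The vector $P(R_{-i})$ is admissible at $R_{-i}$, so it is safe for $i$ unless
some tolerance exceeds $k-1$. That event has probability at most
$mne^{-\lambda(k-1)}\le\delta/2$. Hence $i$ is retained with probability at
least $e^{-\delta/2}(1-\delta/2)\ge1-\delta$. When she is retained,
Lemma~\ref{lem:cutoff}(ii) gives the welfare comparison. Moreover, any school
that admits a student she outranks is in $M_i(P(R))$, so she has no justified
envy. This proves (ii).
\end{proof}

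\subsection{The limits of extra capacity}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Notation in this proof is local. Let $N=1000D^2$ and $\gamma=D/N$. Put
$\omega=\sigma+\delta Q$, and suppose toward a contradiction that
$\omega\le D/100$.

\emph{Step 1: the market.} The schools are $a,b,c,e$. There are six groups of
students. The table gives their sizes and the lists we consider, where $ab$
means $a$ first, $b$ second, and nothing else acceptable.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
Group & $U$ & $V$ & $J$ & $K$ & $X$ & $Y$\\
\midrule
Size & $2N$ & $2N$ & $N$ & $N$ & $N$ & $N-D$\\
Lists & $ab$ or $ae$ & $ba$ or $ac$ & $ba$ & $ea$ & $ba$ & $cb$\\
\bottomrule
\end{tabular}
\end{center}
Each line of the next table defines one resource. A group's letter stands for
the number of its members at the indicated school, and its coefficient is each
member's requirement. At the other three schools the resource has capacity
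$Q=8N$, which never binds.
\begin{center}
\begin{tabular}{ccl}
\toprule
Resource & School & Constraint\\
\midrule
1 & $a$ & $U/2+J\le N$\\
2 & $a$ & $U/2+K\le N$\\
3 & $a$ & $V/(1+\gamma/2)+X\le N$\\
4 & $b$ & $U/4+(1+\gamma)J/4+V+Y\le(5N-D)/4$\\
5 & $b$ & $U+(1-\gamma)J+X+Y\le2N-D$\\
6 & $c$ & $(1-\gamma)V+Y\le N-D$\\
7 & $e$ & $U+K\le N$\\
\bottomrule
\end{tabular}
\end{center}
School $a$ ranks $J,K,X$ above $V$, and $V$ above $U$. School $b$ ranks $U,Y$
above $V,X$, and these above $J$. School $c$ ranks $V$ above $Y$, and school
$e$ ranks $U$ above $K$. Complete these orders arbitrarily.

For integers $0\le t\le D/2$ and $0\le w\le D$, let \emph{class $(t,w)$}
consist of the profiles in which exactly $N+t$ members of $V$ list $ac$ and
exactly $N+w$ members of $U$ list $ae$. We use three matchings. Their
feasibility follows by substitution into the table.
\begin{itemize}[leftmargin=2em]
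\item In every class, $\mu^1$ assigns $J,K,X$ to $a$, and assigns $Y$ and the
$ab$-members of $U$ to $b$. It assigns to $c$ the $N$ $ac$-members of $V$ with
highest priority there, and to $e$ the $N$ $ae$-members of $U$ with highest
priority there. Everyone else is unmatched. It is fair: only members of $U,V$
prefer $a$; only members of $V,X,J$ prefer $b$; only $Y$ and the remaining
$ac$-members prefer $c$; and only $K$ and the remaining $ae$-members prefer
$e$.
\item In class $(D/2,0)$, $\mu^2$ gives everyone her first choice, so it is
fair.
\item In class $(0,D)$, $\mu^3$ gives all of $V,X,Y$ their first choices and
treats $U,J,K$ as $\mu^1$ does. It is fair: only members of $U$ prefer $a$;
only $J$ prefers $b$; nobody prefers $c$; and $e$ is as under $\mu^1$.
\end{itemize}

\emph{Step 2: inequalities within a class.} Draw a profile uniformly from
class $(t,w)$ and run the mechanism. Define the following expected numbers of
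students. Let $u$ and $u'$ count the $ab$-members and the $ae$-members of $U$
at $a$. Let $v$ count the $ac$-members of $V$ at $a$. Let $v_a$ and $v_b$
count the $ba$-members of $V$ at $a$ and at $b$. Let $j,k,x,y$ count the
members of $J,K,X,Y$ at their first choices.

Every student matched by $\mu^1$ receives her second choice there. Apart from
at most $\delta Q$ students in expectation, each of them receives that school
or her first choice under the mechanism. Requirements are at most one, so the
seven constraints give, in order,
\begin{align*}
  &(\mathrm r1)\quad (u+u')/2\le j+\omega,
  &&(\mathrm r2)\quad (u+u')/2\le k+\omega,\\
  &(\mathrm r3)\quad (v+v_a)/(1+\gamma/2)\le x+\omega,
  &&(\mathrm r4)\quad ((1+\gamma)j-u)/4+v_b-y\le D+\omega,\\
  &(\mathrm r5)\quad (1-\gamma)j-u+x-y\le w+\omega,
  &&(\mathrm r6)\quad y\le(1-\gamma)v+\omega,\\
  &(\mathrm r7)\quad k\le u'+\omega.
\end{align*}
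By (r2) and (r7), $u\le u'+4\omega$. With (r1), this gives
\begin{equation}\label{eq:uj}
  u\le j+3\omega .
\end{equation}
Since $1/(1+\gamma/2)\ge1-\gamma/2\ge1/2$, inequalities (r3) and (r6) give
$x-y\ge\gamma v/2+v_a/2-2\omega$. Substituting into (r5),
\begin{equation}\label{eq:main}
  (j-u)+\gamma v/2+v_a/2\le\gamma j+w+3\omega .
\end{equation}
The right side is at most $2D+3\omega$. With \eqref{eq:uj}, it follows that
$v_a\le5D$ and $j\le u+3D$. Also (r4), (r6), and \eqref{eq:uj} give
$v_b\le v+2D$. Using (r1) for the second inequality, we obtain
\begin{equation}\label{eq:steps}
  v_a+v_b\le v+7D,\qquad u'\le u+7D .
\end{equation}

\emph{Step 3: changing the lists of $V$.} We now indicate the class as an
argument. Take $t\ge1$. Draw a uniform profile in class $(t,0)$ and a uniform
$ac$-member of $V$, and change her list to $ba$. The result is a uniform
profile in class $(t-1,0)$ with a uniform $ba$-member of $V$. A student whose
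true list is $ba$ must not gain by reporting $ac$, so
\[
  \frac{(v_a+v_b)(t-1,0)}{N-t+1}\ge\frac{v(t,0)}{N+t}.
\]
As $v(t,0)\le N+t$, this implies $(v_a+v_b)(t-1,0)\ge v(t,0)-D$. By
\eqref{eq:steps}, $v(t-1,0)\ge v(t,0)-8D$. The guarantee relative to $\mu^2$
gives $v(D/2,0)\ge N+D/2-\omega\ge N$. Hence $v(0,0)\ge N-4D^2=0.996N$.

In class $(0,0)$, inequalities \eqref{eq:uj} and \eqref{eq:main} give
$j\ge v/2-6\omega/\gamma$. Since $\omega/\gamma\le N/100$, we get
$j(0,0)\ge0.43N$. Thus $u(0,0)\ge j(0,0)-3D\ge0.42N$.

\emph{Step 4: changing the lists of $U$.} A student whose true list is $ae$
must not raise her probability of $a$ by reporting $ab$. The same averaging
gives, for $w<D$,
\[
  \frac{u'(0,w+1)}{N+w+1}\ge\frac{u(0,w)}{N-w}.
\]
So $u'(0,w+1)\ge u(0,w)$, and \eqref{eq:steps} gives
$u(0,w+1)\ge u(0,w)-7D$. Therefore $u(0,D)\ge0.42N-7D^2\ge0.41N$. By
\eqref{eq:uj}, $j(0,D)\ge0.4N$.

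\emph{Step 5: contradiction.} In class $(0,D)$, the matching $\mu^3$ places
all $N$ $ba$-members of $V$ at their first choice $b$. It also places the
$N-D$ $ab$-members of $U$ at $b$. The guarantee relative to $\mu^3$ and the
constraint on resource~4 give
\[
  (N-D-u)/4+(1+\gamma)j/4+N\le(5N-D)/4+\omega,
\]
that is, $(1+\gamma)j-u\le4\omega$. With \eqref{eq:uj}, $\gamma j\le7\omega$.
So $j(0,D)\le0.07N$, contradicting Step~4.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fair}]
School $a$ has capacities $(4N,N)$ and school $b$ has capacities $(N,4N)$.
There are three groups $X$, $Y$, and $Z=\{z_1,\dots,z_{2N}\}$, each with $2N$
students. Members of $X$ and $Z$ require $(1,0)$, and members of $Y$ require
$(0,1)$. From highest to lowest, priorities are
\[
  a:\ Y,\ z_{2N},\dots,z_1,\ X,
  \qquad\qquad
  b:\ X,\ z_1,\dots,z_{2N},\ Y .
\]
With an overrun less than $N$, school $a$ cannot take all of $Y$, and school
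$b$ cannot take all of $X$ or all of $Z$.

At the profile $R^k$, members of $X$ list $ab$, members of $Y$ list $ba$,
students $z_1,\dots,z_k$ list $ba$, and the rest of $Z$ list only $a$. At
$R^0$, giving everyone her first choice is feasible. Fairness has two
consequences at each of these profiles.
\begin{enumerate}[label=(\alph*),leftmargin=2.5em]
\item If no member of $X$ is at $a$, then only members of $X$ are at $b$.
Otherwise, all of $X$ would have to be at $b$.
\item If no member of $Y$ is at $b$, then only members of $Y$ are at $a$.
Otherwise, all of $Y$ would have to be at $a$.
\end{enumerate}

We show by downward induction that $z_k$ is unmatched with probability one at
$R^k$, for $k=2N,\dots,1$. At $R^{2N}$, placing $z_{2N}$ at $b$ would require
placing all of $Z$ there. So she is not at $b$, and by fairness no member of
$Y$ is at $b$. By (b), she is not at $a$ either.

Suppose that $z_k$ is surely unmatched at $R^k$. The profile $R^{k-1}$ differs
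only in her list, so strategy-proofness implies that she is never at $a$ under
$R^{k-1}$. By fairness, nobody she outranks is at $a$. This excludes all of
$X$ and, if $k>1$, also $z_{k-1}$. By (a), only members of $X$ are at $b$. If
$k>1$, then $z_{k-1}$ is unmatched, which completes the induction.

For $k=1$, the same argument shows that at $R^0$ no member of $X$ is at $a$
and no member of $Y$ is at $b$. By (b), no member of $Z$ is at $a$. Nobody
receives her first choice.
\end{proof}

\end{document}
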